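\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bias}{\mathrm{bias}}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of #1.}\quad}{\qed\par\vskip 4mm\par}

\begin{document}

\title{Expander Walks Cannot Reach the Gilbert--Varshamov Bound\\ from Expansion Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best explicit binary codes of relative distance $(1-\eps)/2$ come from expander walks. One fixes $D$ sequences of edge labels, follows each of them from every vertex, and adds up the bits of a base codeword along the way. To meet the Gilbert--Varshamov bound, the resulting word must have bias $O(1/\sqrt D)$.

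We prove that expansion cannot guarantee this, even up to a polylogarithmic factor. Take any $D$ sequences, any base word of bias at most $1/2$, and any large regular directed graph whose bipartite graph has no $4$-cycles. Then some graph with exactly the same expansion gives bias at least $2^{\Omega((\log\log D)^2)}/\sqrt D$. The degree may be as large as $2^{(\log D)^{0.9}}$ and the walks as long as $2^{(\log D)^{\delta}}$, for an absolute constant $\delta>0$. The same bound holds for the second singular value of derandomized graph powers.

The main tool is a multiscale inequality. It shows that in any good set of sequences, the dependence between adjacent blocks grows by $\Omega(\log\log D)$ bits whenever the blocks become five times longer.
\end{abstract}

\section{Introduction}
Expander graphs are a main source of explicit error-correcting codes. At high rate, the graph describes the parity checks, as in the codes of Sipser and Spielman \cite{SS96}. At low rate, it is used to amplify the distance of a base code. In both cases the analysis sees the graph only through its expansion, so one would like to know the best code that expansion can guarantee. For the codes of \cite{SS96}, Chen, Cheng, Li and Ouyang \cite{CCLO22} determined the best such distance.

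This work concerns the low-rate regime. A binary linear code is \emph{$\eps$-balanced} if every nonzero codeword, written with $\pm1$ entries, has average at most $\eps$ in absolute value. By the Gilbert--Varshamov (GV) bound, such codes exist with rate $\Omega(\eps^2)$. Constructing them explicitly is a central open problem. Ta-Shma \cite{TS17} achieved rate $\eps^{2+o(1)}$, building on an idea of Rozenman and Wigderson (see \cite{Bog12}). Cohen and Cohen \cite{CC26} improved the lower-order term, and Hsieh, Mohanty and Zhang \cite{HMZ26} found a simpler construction.

These constructions share a template. The coordinates of a base code are the vertices of a $d$-regular expander with labeled edges. The designer chooses a multiset $\W\subseteq[d]^n$ of $D$ label sequences. The new code has a coordinate for each start vertex and each $w\in\W$, which holds the parity of the bits on the corresponding walk. The rate drops by a factor of $D$, so the GV bound asks for bias $O(1/\sqrt D)$. Progress has come from better choices of $\W$ and stronger notions of expansion. Cohen and Cohen single out the reliance on spectral bounds as the remaining barrier in their framework.

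\paragraph{Question:}\emph{Can some choice of $\W$ reach the GV bound, at least up to a factor $\mathrm{polylog}(1/\eps)$, on every sufficiently good expander?}

\subsection{Our Results}
\paragraph{Bias of expander walk codes.} We show that the answer is no. View a labeled graph as a tuple of permutations $\pi_1,\dots,\pi_d$. A \emph{rewiring} replaces each $\pi_i$ by $\sigma'\pi_i\sigma$, for two fixed permutations $\sigma,\sigma'$. This only renames the two sides of the associated bipartite graph. It preserves all singular values and the vertex expansion at every set size. It also preserves the norm, on mean-zero functions, of every linear combination of the $\pi_i$. The bias analyses of \cite{TS17,HMZ26} rest on such norms.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}(1)]\label{thm:inf}
Let $\W\subseteq[d]^n$ be any multiset of $D$ sequences, with $\log d\le(\log D)^{0.9}$ and $\log n\le(\log D)^{\delta}$. Every large graph without $4$-cycles has, for every base word of bias at most $1/2$, a rewiring on which the encoded word has bias at least $2^{\Omega((\log\log D)^2)}/\sqrt D$.
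\end{theorem}

The graph can be a Ramanujan graph \cite{LPS88} or a lossless expander, and the base word can be exactly balanced. If $\W$ guarantees bias $\eps$ on all rewirings of even one such graph, the theorem gives $D\ge\eps^{-2}$ and then
\[
\text{rate}\ \le\ \frac1D\ \le\ \eps^2\cdot\Big(\log\frac1\eps\Big)^{-\Omega(\log\log(1/\eps))}.
\]
No structure is assumed of $\W$. It need not be explicit or come from a graph product, and its sequences can be far longer than the $O(\log D)$ steps used in the known constructions. Table~\ref{tab} puts the bound in context.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|}
\hline
 & Overhead $\eps^2/\text{rate}$, with $k=\log(1/\eps)$\\ \hline
Random linear codes & $O(1)$\\ \hline
Free expander walks \cite{HMZ26} & $2^{O(k/\sqrt{\log k})}$\\ \hline
Wide replacement walks \cite{TS17,CC26} & $2^{\widetilde O(k^{2/3})}$\\ \hline
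Every $\W$ as above, from this work & at least $2^{\Omega(\log^2k)}$\\ \hline
\end{tabular}
\caption{The loss in rate relative to the GV bound.}\label{tab}
\end{table}

\paragraph{Derandomized powering.} The multiset $\W$ also defines a $D$-regular graph, which joins the two ends of each walk. Jeronimo, Mittal, Roy and Wigderson \cite{JMRW22} used such sets to turn any expander into one with second singular value $D^{-1/2+o(1)}$. We show that this cannot be pushed to the Ramanujan order.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}(2)]
Under the same hypotheses, the $\W$-power of some rewiring has second singular value at least $2^{\Omega((\log\log D)^2)}/\sqrt D$.
\end{theorem}

\paragraph{Scope.} These results limit a method and leave the explicit GV problem open. Rewirings are directed graphs. Thus we do not rule out arguments that rely on the graph being undirected, or on other information about how consecutive steps fit together. Our bound also does not match the constructions in Table~\ref{tab}.

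\subsection{Related Work}
The wide replacement product behind \cite{TS17} is due to Ben-Aroya and Ta-Shma \cite{BT11}, and derandomized squaring is due to Rozenman and Vadhan \cite{RV05}. Blanc and Doron \cite{BD22} walk on hypergraphs, which is outside our template.

Limitations are known for particular schemes. The set of all walks has bias about $D^{-1/4}$ when the base word is an eigenvector (see \cite{HMZ26}). Other limitations of ordinary walks appear in \cite{CMP22}, and \cite{CCM24} gives tight bounds for the zig-zag product. The closest result for arbitrary sets of sequences is the seed-length lower bound of Hoza, Pyne and Vadhan \cite{HPV21} for permutation branching programs of unbounded width. It concerns programs with no expansion requirement.

We borrow two classical ideas. Splitting a word into a part that cancels and a part that is recorded comes from the proof of Haagerup's inequality \cite{Haa79}. Realizing a contraction as a Markov operator on Gaussian space is second quantization (see \cite{Jan97}).

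\subsection{Technique Overview}
The proof has three parts:
\begin{itemize}
\item a reduction from rewirings to a class of linear automata, which we call tests;
\item a way to cut each sequence into cells, which measures time by information;
\item an inequality between the costs of cutting at two consecutive scales.
\end{itemize}

\paragraph{Tests.} A graph without $4$-cycles looks locally like a tree. On a tree, a step either cancels a label that was guessed in advance or records the label. A rewiring lets us apply an arbitrary contraction between two steps. So a test can store a block $P$, convert it to a superposition of guesses for the next block $F$, and check the guess. We call this a \emph{turn}. Guessing the whole sequence at once gives the trivial bound $1/\sqrt D$.

\paragraph{The cost of a cut.} Split the sequence into periods and handle each one separately. Measured in the logarithm of the squared bias, each boundary costs about the mutual information across it. A turn inside a period gains about the mutual information between $P$ and $F$. If the dependence is the same at two consecutive scales, the two effects cancel. Any further gain then accumulates over the periods.

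\paragraph{Our approach.} We find a further gain of $\Omega(\log\log D)$ bits per period by counting $4$-cycles in the bipartite graph of pairs $(P,F)$. If there are few, most of its matrix has small singular values, and a turn with signed entries does better than the natural one. If there are many, a wrong guess still identifies the past well enough to continue. The test can then add up the contributions of wrong guesses at many positions. We call this a \emph{detour}.

A good $\W$ must therefore raise the cost of a cut by $\Omega(\log\log D)$ at each of $\Omega(\log\log D)$ scales. At the top scale, the cost is essentially at most the logarithm of the overhead.

\paragraph{Organization.} Section~\ref{sec:pre} defines tests. Section~\ref{sec:bias} states the main theorem and reduces it to a bound on tests. Section~\ref{sec:cells} constructs the cells, and Section~\ref{sec:scale} proves the multiscale inequality. Section~\ref{sec:open} lists open questions. Two routine arguments are in Appendix~\ref{app}.

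\section{Preliminary}\label{sec:pre}
Logarithms are in base $2$. A \emph{contraction} is a linear map of operator norm at most $1$. We write $\|\cdot\|_2$ for the unnormalized Euclidean norm of a vector or of the entries of a matrix. Throughout, $\W\subseteq[d]^n$ is a multiset of $D$ words and $\mu$ is the law of a uniform element of $\W$.

\paragraph{Basic definitions from graph theory.} A \emph{labeled graph} $G$ is a tuple of permutations $\pi_1,\dots,\pi_d$ of $[N]$. Its bipartite graph has an edge labeled $i$ from left vertex $v$ to right vertex $\pi_i(v)$. We call $G$ \emph{$C_4$-free} if this bipartite graph has no parallel edges and no $4$-cycles.

Choose $v_0\in[N]$ uniformly and $w\sim\mu$, and put $v_\tau=\pi_{w_\tau}(v_{\tau-1})$. For $f:[N]\to\{\pm1\}$, let
\[
\bias(G,\W,f)=\big|\E[f(v_0)f(v_1)\cdots f(v_n)]\big|.
\]
Let $\sigma_2(G,\W)$ be the norm, on mean-zero functions, of the transition matrix from $v_0$ to $v_n$.

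\paragraph{Basic facts from information theory.} We use one letter for a law and for its marginals and conditionals. The \emph{information density} of $(P,F)\sim\nu$ is $\iota=\log\frac{\nu(P,F)}{\nu(P)\nu(F)}$. Its mean is $I(P;F)$. The following hold by the inequalities of Markov, Cauchy--Schwarz and Jensen, respectively.

\begin{fact}\label{fact}
\begin{enumerate}
\item $\Pr[\iota\le-x]\le2^{-x}$, so $\E\max(\iota,0)\le I(P;F)+2$. The same holds for conditional information densities.
\item The matrix $\nu(P,F)/\sqrt{\nu(P)\nu(F)}$ is a contraction.
\item A law $\nu$ has entropy at most $2\log\sum_x\sqrt{\nu(x)}$.
\end{enumerate}
\end{fact}

\paragraph{Tests.} Let $\mathcal A=\{0\}\cup[d]$ and $\mathcal B=\{\star\}\cup\{(j,i)\in\mathcal A\times[d]:j\ne i\}$. For $i\in[d]$, define an isometry $R_i:\R^{\mathcal A}\to\R^{\mathcal B}$ by $R_ie_i=e_\star$ and $R_ie_j=e_{(j,i)}$ for $j\ne i$. Think of $j$ as a guess for the next letter, with $0$ meaning no guess. We also write $R_i$ for $I\otimes R_i$.

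\begin{definition}
A \emph{step} is a family $S_i=Y'R_iY$, $i\in[d]$, where $Y,Y'$ are contractions between finite-dimensional Euclidean spaces. A \emph{test} is a scalar function $\phi(w)=S^{(n)}_{w_n}\cdots S^{(1)}_{w_1}$, where each $S^{(\tau)}$ is a step and the first domain and last range are $\R$. Let $\lambda(\W)$ be the supremum of $\E_{w\sim\mu}\phi(w)$ over all tests.
\end{definition}

We build tests from \emph{modules}. At each time $\tau$, a module has an input space, an internal space and an output space. On letter $w_\tau$ it applies a step that maps internal $\oplus$ input at time $\tau-1$ to internal $\oplus$ output at time $\tau$. Direct sums of steps are steps. So we can chain modules, passing each output to the next module through a contraction at the same time. Giving the first module one unit input at time $0$, and reading a scalar output of the last module at time $n$, defines a test.

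A \emph{segment} is a nonempty interval $(\tau,\tau']$ of positions together with a letter at each position. We write $x\subset w$ if $w$ agrees with $x$. A family of segments has \emph{prefix depth} at most $L$ if each member has at most $L$ prefixes in the family, counting itself. \emph{Suffix depth} is defined in the same way.

\begin{lemma}\label{lem:modules}
The following modules exist, and produce no outputs other than those listed.
\begin{itemize}
\item \textsc{Store}. For each input basis vector $e_z$, let $\mathcal S_z$ be a family of prefix depth at most $L$ whose members start at the time of $z$. Input $e_z$ gives output $L^{-1/2}e_{(z,x)}$ at the end of $x$, for every $x\in\mathcal S_z$ with $x\subset w$.
\item \textsc{Check}. Let $\mathcal S$ have suffix depth at most $L$. For $x\in\mathcal S$ with $x\subset w$, input $e_x$ at the start of $x$ gives the scalar output $L^{-1/2}$ at the end of $x$.
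\item \textsc{Probe}. The inputs are as for \textsc{Check}. If $x$ first differs from $w$ at position $\sigma$, input $e_x$ gives output $L^{-1/2}e_{(x_{\ge\sigma},w_\sigma)}$ at time $\sigma$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app}. Segments on one fixed interval have depth $1$. So \textsc{Store} followed by \textsc{Check} shows that, for $0\le\tau<n$ and every contraction $y$,
\begin{equation}\label{eq:fixed}
\sum_w\mu(w)\,y(w_{\le\tau},w_{>\tau})\le\lambda(\W).
\end{equation}
For $\tau=0$ only \textsc{Check} is needed, and we get $\lambda(\W)\ge\|\mu\|_2\ge D^{-1/2}$.

\section{Bias of Expander Walk Codes}\label{sec:bias}
\begin{theorem}\label{thm:main}
There are absolute constants $\delta,\eta>0$ such that the following holds for all large $D$. Let $\W\subseteq[d]^n$ have $D$ words, with $\log d\le(\log D)^{0.9}$ and $\log n\le(\log D)^\delta$. Let $G$ be a $C_4$-free labeled graph of degree $d$ on $N\ge N_0(\W)$ vertices.
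\begin{enumerate}
\item For every $f:[N]\to\{\pm1\}$ with $|\E f|\le1/2$, some rewiring $G'$ satisfies $\bias(G',\W,f)\ge2^{\eta(\log\log D)^2}/\sqrt D$.
\item Some rewiring $G'$ satisfies $\sigma_2(G',\W)\ge2^{\eta(\log\log D)^2}/\sqrt D$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows immediately from the next two statements. The first is proved in Sections~\ref{sec:cells} and~\ref{sec:scale}, and the second in Section~\ref{sec:realize}.

\begin{theorem}\label{thm:tests}
Under the hypotheses of Theorem~\ref{thm:main}, $\lambda(\W)\ge2^{\Omega((\log\log D)^2)}/\sqrt D$.
\end{theorem}

\begin{lemma}\label{lem:realize}
Let $D$ be large, and let $G$ and $f$ be as in Theorem~\ref{thm:main}. Some rewiring has bias at least $\lambda(\W)/(100\log D)$, and some rewiring has $\sigma_2\ge\lambda(\W)/2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:realize}}\label{sec:realize}
Fix a test with $\E\phi\ge0.9\lambda(\W)$. After merging adjacent contractions and rescaling the two end vectors, we may write
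\[
\phi(w)=\langle\zeta,\ R_{w_n}Y_{n-1}R_{w_{n-1}}\cdots Y_1R_{w_1}\xi\rangle .
\]
Here $\xi\in\K_1^{\mathcal A}$ and $\zeta\in\K_n^{\mathcal B}$ are unit vectors, and $Y_\tau:\K_\tau^{\mathcal B}\to\K_{\tau+1}^{\mathcal A}$ are contractions. Let $\K=\K_1\oplus\dots\oplus\K_n$. We call the summands \emph{blocks}.

\paragraph{Edges.} Put independent standard Gaussian vectors in $\K$ on all $2N$ vertices of the bipartite graph. The \emph{view} $z^+\in\K^{\mathcal A}$ of a left vertex has its own vector in coordinate $0$ and the vector of its $j$th neighbor in coordinate $j$. The view $z^-\in\K^{\mathcal B}$ of a right vertex has its own vector in coordinate $\star$. Its coordinate $(j,i)$ is coordinate $j$ of the view of its $i$th neighbor.

Since $G$ is $C_4$-free, each view is a standard Gaussian vector. Across an edge labeled $i$ we have $z^+=R_i^*z^-$, and so $\E[z^-\mid z^+]=R_iz^+$.

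\paragraph{Vertices.} A rewiring pairs each right vertex with a left vertex, and $f$ gives each pair a sign. We first describe an ideal joint law of the two views and the sign $\chi$. Let $\beta=\E f$ and $\alpha=(32\log D)^{-1/2}$, and write $\bar x=x\cdot1\{|x|\le1/(4\alpha)\}$.

Given $z^-$, draw block $1$ of $z^+$ as a fresh standard Gaussian. Put $a=\langle\xi,z^+\rangle$ and $b=\langle\zeta,z^-\rangle$. Draw $\chi=\pm1$ with mean $\beta+\alpha\bar a+\alpha\bar b$. For each $\tau<n$, draw block $\tau+1$ of $z^+$ as a Gaussian with covariance $I-Y_\tau Y_\tau^*$, whose mean is $\chi Y_\tau$ applied to block $\tau$ of $z^-$.

Blocks $1,\dots,n-1$ of $z^-$ are independent of the pair consisting of $\chi$ and block $1$ of $z^+$. Hence $z^+$ is again standard.

\paragraph{The ideal walk.} For a word $w$, start from a standard $z^-$ and alternate the vertex rule with the edge rule. This is a Markov chain with signs $\chi_0,\dots,\chi_n$. We claim that for $1\le\tau\le n$, given the incoming view $z^-$ at time $\tau$,
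\[
\E[\chi_\tau\cdots\chi_n\mid z^-]=\beta^{n-\tau+1}+\alpha\langle u_\tau,z^-\rangle+r_\tau .
\]
Here $u_\tau$ vanishes on the blocks below $\tau$, its block $\tau$ is $Y_\tau^*R_{w_{\tau+1}}^*\cdots Y_{n-1}^*R_{w_n}^*\zeta$, and $\E|r_\tau|\le\alpha\,\E|b-\bar b|\sum_{i\le n-\tau}2^{-i}$.

This follows by downward induction. The constant term is multiplied by $\E[\chi\mid z^-]=\beta+\alpha b+\alpha(\bar b-b)$, which adds a linear term in block $n$ and an error term. The linear term is pulled back through $R_{w_{\tau+1}}$, and then through the maps $Y$ because $\chi^2=1$.

At time $0$ we have $\E[\chi z^+]=\alpha\,\E[a\bar a]\,\xi$. Since $\E|b-\bar b|\le e^{-1/(32\alpha^2)}\le1/D$,
\[
\E[\chi_0\cdots\chi_n]=\beta^{n+1}+\alpha^2\,\E[a\bar a]\,\phi(w)\pm2/D .
\]
Replace $\zeta$ by $-\zeta$ if $\beta^{n+1}<0$, and average over $w$. As $\E[a\bar a]\to1$ and $\lambda(\W)\ge D^{-1/2}$, the ideal bias is at least $\lambda(\W)/(50\log D)$.

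For the second assertion, use the vertex rule with $\chi=1$. Then $a$ at time $0$ and $b$ at time $n$ have mean $0$, variance $1$ and correlation $\phi(w)$.

In both cases, a random pairing of the vertices reproduces the ideal value to any accuracy once $N$ is large. This is shown in Appendix~\ref{app}, and completes the proof.\qed

\section{Cutting Words into Cells}\label{sec:cells}
From now on let $T=\log D$ and $\lambda=\lambda(\W)$, and let $\delta\le10^{-4}$ be a constant chosen later. Constants in $O(\cdot)$ are absolute, and $o(1)$ refers to $D\to\infty$. We may assume
\begin{equation}\label{eq:assume}
\log(D\lambda^2)\le\log^2T,
\end{equation}
since otherwise Theorem~\ref{thm:tests} holds. Appending fixed letters to all words does not increase $\lambda$, so we may also assume that $n$ is a power of $2$. Put $L=\log n+1\le T^\delta+2$ and $\theta=T^{1/20}$.

Different words may use their randomness at very different times. So we let each word determine where it is cut.

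\begin{definition}
A segment $x$ is \emph{rare} if $\sum_{w\supset x}\mu(w)^2\le2^{-\theta}\lambda^2$. A \emph{leaf} is a rare segment on a dyadic interval that contains no smaller such segment. The leaves of a word are disjoint. Between two consecutive leaves, cut the word at the midpoint of the smallest dyadic interval containing both. The resulting pieces are the \emph{cells}. The \emph{head} of a cell is its prefix up to the end of its leaf.
\end{definition}

A cell contains exactly one leaf. It starts at the left end of a dyadic interval containing that leaf, and stops at the right end of such an interval. Heads are rare.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If a word is a concatenation of cells of other words, then these are its own cells.
\item Suppose that each segment in a family has exactly $k\ge1$ leaves, and stops at the right end of a dyadic interval containing its last leaf. Then the family has prefix depth at most $L$. The mirror statement holds for suffix depth.
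\item Two different heads with the same start differ at a position lying in both.
\end{enumerate}
\end{lemma}
\begin{proof}
Being a leaf is a property of the segment alone. A dyadic interval that crosses the boundary $\tau$ of a piece contains every dyadic interval ending at $\tau$. It then properly contains a leaf, so it does not carry one. Thus the concatenation has no new leaves. The dyadic interval with midpoint $\tau$ has one of the two adjacent leaves in each half, so $\tau$ is the cut between them. This proves (1).

In (2), a member and its prefixes in the family have the same last leaf, which lies in at most $L$ dyadic intervals. In (3), if one head were a proper prefix of the other, the longer would contain two leaves.
\end{proof}

\begin{lemma}\label{lem:m}
For some $m\in[\theta,T]$, the set $\W_m$ of words of $\W$ with exactly $m$ leaves has $\mu(\W_m)\ge1/(2T)$.
\end{lemma}
\begin{proof}
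A word with at most $\theta$ leaves has at most $\theta L$ rare dyadic segments. It is therefore tiled by at most $2\theta L+1$ non-rare dyadic segments and at most $\theta$ single letters. Since $\|\mu\|_2\le\lambda$, each interval carries at most $2^\theta$ non-rare segments. So the number of such words is at most
\[
(2n2^\theta)^{2\theta L+1}(2nd)^\theta=2^{O(T^{0.95})}.
\]
Each has mass at most $\lambda\le2^{-T/3}$, so their total mass is $o(1)$.

Next fix a dyadic interval $(\tau,\tau']$, and view $\mu$ as a matrix with rows $w_{\le\tau}$ and columns $w_{>\tau}$. For each rare $x$ on this interval, let $\mu_x$ be the submatrix with the rows $P$ such that $\mu(x\mid P)>1/2$ and the columns that start with $x$. These submatrices have disjoint rows and disjoint columns. Applying \eqref{eq:fixed} to the direct sum of the matrices $\mu_x/\|\mu_x\|_2$ gives $\sum_x\|\mu_x\|_2\le\lambda$. Rarity then gives $\sum_x\|\mu_x\|_2^2\le2^{-\theta/2}\lambda^2$.

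Nonzero entries of $\mu$ are at least $1/D$, so these submatrices have total mass at most $2^{-\theta/2}D\lambda^2$. By \eqref{eq:assume}, the sum over all dyadic intervals, of which there are fewer than $2n$, is $o(1)$. In every remaining word, each leaf has probability at most $1/2$ given the letters before it. Such a word has at most $\log D=T$ leaves. The lemma follows by averaging.
\end{proof}

\section{The Cost of a Cut Grows with the Scale}\label{sec:scale}
Fix $m$ from Lemma~\ref{lem:m}. Let $\mathcal P$ be a partition of $\{1,\dots,m\}$ into $p$ intervals, called \emph{periods}. For $w\in\W_m$, let $w^{(j)}$ be the segment formed by the cells in period $j$. Define
\[
M_{\mathcal P}(\phi_1,\dots,\phi_p)=\sum_{w\in\W_m}\mu(w)\prod_{j=1}^p\phi_j(w^{(j)}),\qquad
\|M_{\mathcal P}\|=\max_{\|\phi_j\|_2=1}M_{\mathcal P}(\phi_1,\dots,\phi_p).
\]
For integers $2\le t\le m$, the \emph{cost of a cut at scale $t$} is
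\[
e(t)=\min_{\mathcal P}\ \frac2p\log\frac{\lambda}{\|M_{\mathcal P}\|},
\]
where all periods must have at least $t$ cells. This is nondecreasing in $t$. Our main lemma is the following.

\begin{lemma}\label{lem:growth}
If $\delta$ is small enough and $m/T^\delta\le t\le m/5$, then $e(5t)\ge e(t)+\Omega(\log T)$.
\end{lemma}

Split the segments of a period after their $c$th cell, as $x=PF$. A \emph{turn} is a contraction $y(P,F)$ whose entries vanish unless $F$ starts where $P$ ends. It is implemented by \textsc{Store} on the segments $P$, then $y$, then \textsc{Check} on the segments $F$. Both depths are at most $L$ by Lemma~\ref{lem:cells}(2).

Chain one turn for each period. By Lemma~\ref{lem:cells}(1), the resulting test equals $L^{-p}\prod_jy_j(w^{(j)})$ on $\W_m$ and vanishes on the rest of $\W$. In particular,
\begin{equation}\label{eq:chain}
M_{\mathcal P}(y_1,\dots,y_p)\le(3L)^{2p}\lambda .
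\end{equation}

\begin{proofof}{Theorem~\ref{thm:tests}}
Every function of Euclidean norm $1$ is a turn, so \eqref{eq:chain} gives $e(t)\ge-4\log(3L)$. For the partition with one period, $\|M_{\mathcal P}\|^2=\sum_{w\in\W_m}\mu(w)^2\ge1/(2TD)$. Hence
\begin{equation}\label{eq:top}
e(m)\le\log(D\lambda^2)+\log(2T).
\end{equation}
Starting from $t=\lceil m/T^\delta\rceil$, we can apply Lemma~\ref{lem:growth} $\Omega(\delta\log T)$ times. This gives $\log(D\lambda^2)=\Omega(\log^2T)$.
\end{proofof}

\subsection{Proof of Lemma~\ref{lem:growth}}
Fix a partition attaining $e(5t)$, and write $M$ for its form. Put
\[
v=e(5t)-e(t)+\delta\log T,\qquad \Gamma=\frac{(3L)^{2p}\lambda}{\|M\|},\qquad \gamma=\frac2p\log\Gamma,\qquad\Lambda=T^{1/400},\qquad q=\Lambda^{-5}.
\]
Then $\gamma=e(5t)+O(v)$, $p\le T^\delta$ and $t\ge\Lambda^{18}$. By \eqref{eq:assume}, \eqref{eq:chain} and \eqref{eq:top}, $0\le\log\Gamma=o(T^{2\delta})$.

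Choose nonnegative unit functions $g_1,\dots,g_p$ attaining $\|M\|$, and define a law on $\W_m$ by
\[
\nu(w)=\mu(w)\prod_jg_j(w^{(j)})\big/\|M\| .
\]
With the other arguments fixed, $M$ is a linear functional of its $j$th argument that is maximized at $g_j$. So it equals $\|M\|\langle g_j,\cdot\rangle$, and the law of $w^{(j)}$ under $\nu$ is $g_j^2$.

Below, $\E$ and $\Pr$ refer to a uniform period $j$ and to $x=w^{(j)}$ with $w\sim\nu$. We usually omit the index $j$. For nonnegative functions $\phi_j$ that satisfy \eqref{eq:chain}, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\big[2\log(\phi(x)/g(x))\big]\le\gamma .
\end{equation}
By multilinearity, this applies when each $\phi_j$ is an average of nonnegative turns.

Write $x_1,x_2,\dots$ for the cells of $x$, and let $\iota_c(x)$ be the information density between $x_{\le c}$ and $x_{>c}$. By Fact~\ref{fact}(2), $A_c=g\,2^{\iota_c/2}$ is a turn. Use it in period $j$, and use $g_i$ in every other period $i$. Then \eqref{eq:chain} gives, for each $j$,
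\begin{equation}\label{eq:moment}
\sum_x\nu(x)2^{\iota_c(x)/2}\le\Gamma .
\end{equation}

For a cut $c$ with $t<c\le2t$, we name the following parts of $x$:
\[
P=x_{\le c},\qquad F=x_{>c}=YC,\qquad Y=x_{(c,4t]},\qquad B=x_{(3t,4t]},\qquad C=x_{>4t}.
\]
Let $h(F)$ be the head of the first cell of $F$. Call $x$ \emph{good at $c$} if
\[
\text{(a) }\ \nu(C\mid x_{\le4t})\le\Lambda\,\nu(C\mid B),\qquad
\text{(b) }\ \iota_c(x)\le\iota_t(x)+\log\Lambda,\qquad
\text{(c) }\ \nu(h(F)\mid P)\le q .
\]

Now consider a second continuation $F'$ of $P$. Define
\[
\rho_c(Y,F')=\sum_{P'}\nu(P',Y)\,\nu(F'\mid P'),\qquad
s(x,F')=2^{-\iota_c(x)}\,\frac{\rho_c(Y,F')\,\nu(C\mid B)}{\nu(F)\,\nu(F')} .
\]
Roughly, $s$ compares how well $F'$ predicts $F$ with how well $P$ does. Let
\[
q_c(x)=\sum_{F'}\nu(F'\mid P)\min\big(1,\sqrt{s(x,F')}\big),
\]
where the sum is over those $F'$ such that $h(F')\ne h(F)$ and $PF'$ is good at $c$. A segment $x$ that is good at $c$ is \emph{dense} at $c$ if $q_c(x)>q$, and \emph{sparse} at $c$ otherwise. The next three claims are proved in the following subsections.

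\begin{claim}\label{clm:good}
For each $c\in(t,2t]$, $\Pr[x\text{ is not good at }c]\le O(v/\log T)+o(1)$.
\end{claim}
\begin{claim}\label{clm:dense}
On average over $c\in(t,2t]$, $\Pr[x\text{ is dense at }c]\le O(v/\log T)+1/10$.
\end{claim}
\begin{claim}\label{clm:sparse}
For each $c\in(t,2t]$, $\Pr[x\text{ is sparse at }c]\le O(v/\log T)+o(1)$.
\end{claim}

The three probabilities add up to $1$. So $v\ge\eta_0\log T$ for an absolute constant $\eta_0>0$ that does not depend on $\delta$. Taking $\delta\le\eta_0/2$ proves Lemma~\ref{lem:growth}.\qed

\subsection{Proof of Claim~\ref{clm:good}}
Split every period into $r+1$ pieces of at least $t$ cells each. Let $J$ be the sum of the entropies of the pieces minus the entropy of the period, averaged over the periods. Evaluate the form of the finer partition at the square roots of the marginals of $\nu$. By Jensen's inequality, the value is at least $\|M\|2^{-pJ/2}$. The definition of $e(t)$ now gives $e(5t)+J\ge(r+1)e(t)$. For $r\le2$ this means $J\ge r\gamma-O(v)$.

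Taking $r=1$, and applying \eqref{eq:jensen} to $A_c$, we get
\begin{equation}\label{eq:mi}
\gamma-O(v)\le\E\iota_c\le\gamma\qquad(t\le c\le4t).
\end{equation}

\emph{Condition (a).} Take $r=2$, with cuts at $3t$ and $4t$. Then $J=\E\iota_{3t}+\bar I$, where $\bar I$ is the average of $I(B;C)$ over the periods. So $\bar I\ge\gamma-O(v)$, and
\[
\E\log\frac{\nu(C\mid x_{\le4t})}{\nu(C\mid B)}=\E\iota_{4t}-\bar I\le O(v).
\]
By Fact~\ref{fact}(1) and Markov's inequality, (a) fails with probability $O(v/\log T)$.

\emph{Condition (b).} Applying \eqref{eq:jensen} to $(A_t+A_c)/2$ gives $\E\max(\iota_t,\iota_c)\le\gamma+2$. By \eqref{eq:mi}, $\E\max(\iota_c-\iota_t,0)\le O(v)$. So (b) fails with probability $O(v/\log T)$.

\emph{Condition (c).} Heads are rare and $\sum_w\prod_jg_j(w^{(j)})^2\le1$. By Cauchy--Schwarz, each value of $h(F)$ has probability at most $2^{-\theta/2}\lambda/\|M\|\le\Gamma2^{-\theta/2}$. If (c) fails, the information density between $P$ and $h(F)$ therefore exceeds $\theta/2-\log(\Gamma/q)\ge\theta/3$. But \eqref{eq:moment} gives $I(P;h(F))\le I(P;F)\le2\log\Gamma=o(\theta)$. So (c) fails with probability $o(1)$.\qed

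\subsection{Proof of Claim~\ref{clm:dense}}
\paragraph{Records.} Fix a period. Choose $c\in(t,2t]$ uniformly, $x\sim\nu$, and $F'\sim\nu(\cdot\mid P)$. Suppose that $h(F')\ne h(F)$. By Lemma~\ref{lem:cells}(3), the first position $\sigma$ where $F$ and $F'$ differ lies in both heads. Define the \emph{record} $Z$ to be the pair consisting of the letters of $F'$ and the letters of $Y$ from position $\sigma$ on. Let $\omega(Z)$ be the probability of producing $Z$, so that
\[
\omega(Z)\ge\rho_c(Y,F')/t .
\]

Since $c+2\le3t$, the record contains the leaves of cells $3t,\dots,4t$ of $x$. It therefore determines $B$, and the records with a given $B$ have total probability at most $\nu(B)$. Thus $e_Z\mapsto\sqrt{\omega(Z)/\nu(B)}\,e_B$ is a contraction. By Fact~\ref{fact}(2), so is
\[
y(Z,C)=\sqrt{\frac{\omega(Z)}{\nu(B)}}\cdot\frac{\nu(B,C)}{\sqrt{\nu(B)\nu(C)}} .
\]

\paragraph{The detour.} Consider the following chain of four modules.
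\begin{enumerate}
\item \textsc{Store} the first $t$ cells, and apply $A_t$ to guess the rest of the period.
\item \textsc{Probe} this guess.
\item \textsc{Store} the letters needed to complete the output of the probe to a record $Z$.
\item Apply $y$ to guess $C$, and \textsc{Check} it.
\end{enumerate}
In the third module, the prefix depth is at most $3L$. Indeed, deleting the letters up to $\sigma$ removes at most one leaf from each of $F'$ and $Y$. So the output of the probe leaves at most three possibilities for the number of leaves still to be stored, and Lemma~\ref{lem:cells}(2) applies to each. The other depths are at most $L$.

All amplitudes in this chain are nonnegative. On a segment $x$, keep only the guesses $x_{(t,c]}F'$ with $h(F')\ne h(F)$. Different pairs $(c,F')$ give different guesses, since the first mismatch lies in cell $c+1$. So the amplitude from the start of $x$ to its end is at least $(3L)^{-2}\Delta(x)$, where
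\[
\Delta(x)=\sum_{c}\ \sum_{F':\,h(F')\ne h(F)}A_t(PF')\sqrt{\frac{\rho_c(Y,F')}{t}}\cdot\frac{\nu(C\mid B)}{\sqrt{\nu(C)}},
\]
and $\Delta=0$ outside the support of $\nu$. Hence \eqref{eq:chain} still holds if each period uses either $\Delta$ or a nonnegative turn. So \eqref{eq:jensen} applies to averages of these functions.

\paragraph{The gain.} We have
\[
A_t(PF')=2^{(\iota_t-\iota_c)(PF')/2}\,\nu(F'\mid P)\sqrt{\nu(P)/\nu(F')},\qquad g(x)=2^{\iota_c(x)/2}\sqrt{\nu(P)\nu(F)} .
\]
Substituting these gives
\[
\Delta(x)=g(x)\sqrt{\frac{\nu(C\mid B)}{t\,\nu(C)}}\ \sum_c\ \sum_{F':\,h(F')\ne h(F)}\nu(F'\mid P)\,2^{(\iota_t-\iota_c)(PF')/2}\sqrt{s(x,F')} .
\]
Suppose that $x$ is dense at $t/10$ or more cuts. Use (a) for $x$, and (b) for the good segments $PF'$. We obtain
\[
\Delta(x)\ge\frac{A_{4t}(x)}{\Lambda\sqrt t}\sum_cq_c(x)\ge\frac{q\sqrt t}{10\Lambda}\,A_{4t}(x)\ge\Lambda A_{4t}(x).
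\]
Apply \eqref{eq:jensen} to $(A_{4t}+\Delta)/2$ and compare with \eqref{eq:mi}. This shows that such segments $x$ have probability $O(v/\log\Lambda)$. Every other $x$ is dense at fewer than a tenth of the cuts.\qed

\subsection{Proof of Claim~\ref{clm:sparse}}
Fix $c$. The \emph{class} $\kappa$ of $x$ consists of the integer $k=\lfloor\iota_c(x)\rfloor$ and a bit saying whether $x$ is sparse at $c$. Let $G_\kappa(P,F)$ be the restriction of $g$ to the class. Since $0\le2^{k/2}G_\kappa\le A_c$ entrywise, $2^{k/2}G_\kappa$ is a turn. Put $K=T^{2\delta}$. By \eqref{eq:moment} and Fact~\ref{fact}(1), $\nu(\kappa)\le\min(1,\Gamma2^{-k/2},2^{k+1})$. So in each period
\begin{equation}\label{eq:classes}
\sum_\kappa\sqrt{\nu(\kappa)}\le O(1+\log\Gamma)\le K .
\end{equation}

\paragraph{Sparse classes have few $4$-cycles.} Let $\kappa$ be sparse. Using $G_\kappa\le2^{-k/2}A_c$,
\[
\mathrm{tr}\big((G_\kappa G_\kappa^*)^2\big)\le2^{-2k}\sum_{PF\in\kappa}\nu(P,F)\sum_{F':\,PF'\in\kappa}\nu(F'\mid P)\,Q(F,F'),
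\]
where
\[
Q(F,F')=\sum_{P':\,P'F\in\kappa}\frac{\nu(P',F)\,\nu(F'\mid P')}{\nu(F)\,\nu(F')} .
\]
We bound $Q$ in two ways. The inequality $\nu(P',F)\le2^{k+1}\nu(P')\nu(F)$ gives $Q\le2^{k+1}$. Condition (a) gives $\nu(P',F)\le\Lambda\nu(P',Y)\nu(C\mid B)$, and so $Q\le2^{k+1}\Lambda\,s(PF,F')$. Together these give $Q\le2^{k+1}\Lambda\min(1,\sqrt s)$.

By (c), the continuations $F'$ with $h(F')=h(F)$ have weight at most $q$. The inner sum is therefore at most $2^{k+1}\Lambda(q_c(PF)+q)$, and the trace is at most $2^{2-k}\Lambda q\,\nu(\kappa)$.

Let $H_\kappa$ be the part of the singular value decomposition of $G_\kappa$ with singular values above $2^{-k/2}/\Lambda$. Then
\begin{equation}\label{eq:error}
\|H_\kappa\|_2^2\le2^k\Lambda^2\,\mathrm{tr}\big((G_\kappa G_\kappa^*)^2\big)\le4\Lambda^{-2}\nu(\kappa).
\end{equation}
The matrix $G_\kappa$ is block diagonal according to the time of the cut, and so is $H_\kappa$. Hence $\Lambda2^{k/2}(G_\kappa-H_\kappa)$ is a turn. For classes that are not sparse, set $H_\kappa=0$.

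\paragraph{Chaining the signed turns.} Let $\vec\kappa=(\kappa_1,\dots,\kappa_p)$ list a class for each period. Let $k_j$ be the integer in $\kappa_j$, and let $r(\vec\kappa)$ count the sparse entries. Then $M(G_{\kappa_1},\dots,G_{\kappa_p})=\|M\|\nu(\vec\kappa)$, so \eqref{eq:chain} gives
\begin{equation}\label{eq:plain}
\tfrac12\textstyle\sum_jk_j+\log\nu(\vec\kappa)\le\log\Gamma .
\end{equation}
Replacing each $G_{\kappa_j}$ by $G_{\kappa_j}-H_{\kappa_j}$ changes $M/\|M\|$ by at most
\[
\mathrm{err}(\vec\kappa)=M\big(G_{\kappa_1}+|H_{\kappa_1}|,\dots,G_{\kappa_p}+|H_{\kappa_p}|\big)\big/\|M\|-\nu(\vec\kappa),
\]
where absolute values are entrywise. In each period, $\|g+\sum_\kappa|H_\kappa|\|_2\le1+2K/\Lambda$ by \eqref{eq:classes} and \eqref{eq:error}. Multilinearity and the definition of $\|M\|$ give
\[
\sum_{\vec\kappa}\mathrm{err}(\vec\kappa)\le(1+2K/\Lambda)^p-1=o(1).
\]
So with probability $1-o(1)$ over $\vec\kappa\sim\nu$, we have $\mathrm{err}(\vec\kappa)\le\nu(\vec\kappa)/2$. For such $\vec\kappa$, applying \eqref{eq:chain} to the signed turns gives
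\begin{equation}\label{eq:signed}
\tfrac12\textstyle\sum_jk_j+\log\nu(\vec\kappa)+r(\vec\kappa)\log\Lambda\le\log\Gamma+1 .
\end{equation}

Average over $\vec\kappa$, using \eqref{eq:signed} where it applies and \eqref{eq:plain} elsewhere. By \eqref{eq:classes} and Fact~\ref{fact}(3), $\vec\kappa$ has entropy at most $2p\log K$. After dividing by $p$ we get
\[
\big(\Pr[x\text{ is sparse at }c]-o(1)\big)\log\Lambda\le\tfrac12(\gamma-\E\iota_c)+2\log K+2 .
\]
The right side is $O(v)$ by \eqref{eq:mi}.\qed

\section{Open Questions}\label{sec:open}
\begin{enumerate}
\item What is the smallest possible value of $D\lambda(\W)^2$? We do not know whether the exponent $(\log\log D)^2$ is the right one.
\item Does Theorem~\ref{thm:main}(1) hold for undirected Ramanujan graphs, and for parities over subtrees instead of walks? Part (2) fails there, because non-backtracking walks give $O(\log D/\sqrt D)$.
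\item Can the restrictions on $d$ and $n$ be removed when the base code has constant positive bias?
\item Is there an efficiently checkable property of a graph, not preserved by rewiring, that yields rate $\eps^2/\mathrm{polylog}(1/\eps)$?
\end{enumerate}

\appendix
\section{Supplemental Proofs}\label{app}

\begin{proofof}{Lemma~\ref{lem:modules}}
For \textsc{Store}, the internal basis consists of triples $(z,y,\ell)$, where $y$ is the nonempty segment read so far and $\ell\in[L]$. An input $e_z$ becomes $L^{-1/2}\sum_\ell e_{(z,\emptyset,\ell)}$, which is orthogonal to the internal space. Each step uses the guess $0$ and appends the recorded letter to $y$. If now $y\in\mathcal S_z$ and $y$ has exactly $\ell$ prefixes in $\mathcal S_z$, the basis vector is sent to the output $e_{(z,y)}$. Otherwise it stays internal. This map is injective on basis vectors, so it is a contraction.

For \textsc{Check} and \textsc{Probe}, let $\ell(x)$ be the number of suffixes of $x$ in $\mathcal S$. The internal basis consists of the pairs $(y,\ell(x))$, where $y$ is a nonempty proper suffix of some $x\in\mathcal S$. An input $e_x$ becomes $e_{(x,\ell(x))}$. This is not an internal basis vector, because $\ell(x)<\ell(x')$ whenever $x$ is a proper suffix of $x'\in\mathcal S$.

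Each step removes the first letter of the remaining segment and uses it as the guess. After a match, we continue with the shorter segment. When the segment is exhausted, \textsc{Check} applies the unit functional $L^{-1/2}\sum_\ell e_\ell^*$ and outputs the result, while \textsc{Probe} discards it. After a mismatch, the step has recorded both the guess and the letter. Here \textsc{Probe} applies the same functional to $\ell$ and outputs the rest, while \textsc{Check} discards it.
\end{proofof}

\paragraph{From the ideal walk to a rewiring.} We finish the proof of Lemma~\ref{lem:realize}. Partition each of the two view spaces into finitely many \emph{types} of positive Gaussian measure. The ideal expectation is a matrix coefficient of a finite product of contractions between Gaussian $L^2$ spaces. Inserting conditional expectations on the types gives the corresponding expectation for a finite Markov chain.

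As the partitions are refined, these conditional expectations converge strongly to the identity, so the value converges to the ideal one. The convergence is uniform in $\beta\in[-1/2,1/2]$, since all the values are polynomials in $\beta$ of degree at most $n+1$. Fix partitions that are fine enough.

The pair of views on an edge is independent of the pairs on all but boundedly many other edges. By Chebyshev's inequality, we can fix the Gaussian vectors so that, for each label $i$, the frequencies of type pairs on the $i$-edges approach their probabilities as $N\to\infty$. This is uniform in $G$.

Next prescribe a count for each triple (right type, sign, left type). We choose the counts within $o(N)$ of the ideal ones, so that all vertices are used and the number of $+$ signs is exactly that of $f$. To do so, round the ideal counts down by $o(N)$ and distribute the leftovers arbitrarily. Choose a uniformly random signed pairing with these counts. Name the pairs by $[N]$ so that pair $v$ has sign $f(v)$. This defines a rewiring.

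Expose the pairing along a walk with a uniform start. Each new left vertex is uniform among the unexposed vertices of its type. So, with probability tending to $1$, the walk never meets an exposed pair. Its types and signs thus converge in law to the finite chain. The expected signed bias converges to the value of that chain, and some pairing achieves at least the expectation in absolute value.

For $\sigma_2$, omit the signs, and test against the conditional expectations of $a$ and $b$ on the types. As functions on $[N]$, these have means tending to $0$ and limiting second moments at most $1$.\qed

\end{document}
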